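\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{STEP}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\lacc}{\lambda^*_{\mathrm c}}
\newcommand{\rG}{r_{\mathrm B}}
\newcommand{\Gg}{G_\gamma(\X^\lambda)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[SINR percolation via greedy lattice paths]{SINR percolation for Cox point processes\\ via greedy lattice paths}
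\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{.5cm}

\begin{quote}
{\small {\bf Abstract:} In the signal-to-interference plus noise ratio (SINR) graph, a link between two devices depends on the signals of all other devices. Jahnel and Tóbiás proved that this graph has a supercritical phase when the devices form a stabilizing Cox point process and have i.i.d.\ unbounded powers. We give a short proof whose only input from percolation theory is planar duality. The interference is measured by its largest average along lattice paths, and its infinite range is then dealt with by the triangle inequality. The proof also needs less: exponential moments are replaced by moments of any order above two, finite-range dependence is replaced by rapid stabilization, and for path-loss functions of bounded support the powers need no moments at all. We add short proofs of the two companion results of Jahnel and Tóbiás, on absence of percolation for $\gamma\ge 1/(2\tau)$ and on the critical intensity in the Poisson case.}
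\end{quote}

\section{Introduction}\label{sec-Intro}
Continuum percolation began with Gilbert's model of a radio network~\cite{G61}, in which two points of a \emph{Poisson point process} (PPP) are linked if they are close to each other; see~\cite{MR96} for the classical theory. Hirsch, Jahnel and Cali~\cite{HJC19} placed this model in a random environment by passing to \emph{Cox point processes} (CPPs). They identified two properties of the environment, stabilization and asymptotic essential connectedness, that ensure a phase transition.

A different refinement lets each transmission compete with all the others. This leads to the \emph{SINR graph}, whose percolation was established for planar PPPs in~\cite{DBT05,DF06}. Later work treats bounded random powers~\cite{KY07}, sub-Poisson point processes~\cite{BY13}, CPPs with constant powers~\cite{T20} and PPPs with unbounded powers~\cite{L19}. The closest work to ours is that of Jahnel and Tóbiás~\cite{JT22}, whose main theorem provides a supercritical phase for CPPs with unbounded powers. Following~\cite{DF06,T20}, they show that the probability of large interference in $N$ given boxes is exponentially small in $N$. Since the interference has infinite range, this is the laborious part of the proof, and it is the reason for their exponential-moment assumptions.

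\medskip
The purpose of this manuscript is to prove that theorem without such an estimate. We use a norm from the theory of greedy lattice paths~\cite{CGGK93,M02,GM08}. The interference is bounded by a summable combination of translates of one local random variable, so its norm is finite as soon as the norm of that variable is. One elementary bound for local events then controls both the interference and the connectivity. The outcome, Theorem~\ref{thm-main}, contains \cite[Theorem~2.1]{JT22}. It also covers heavy-tailed powers, and planar Poisson--Voronoi environments with path-loss functions of unbounded support, both of which lie outside the scope of that theorem.

For completeness we treat the two further results of~\cite{JT22} as well. Theorem~\ref{thm-degree}, on absence of percolation, is proved by a short induction. Theorem~\ref{thm-Poisson}, on the Poisson case, follows from our interference bound and, as in~\cite{JT22}, from a result of Penrose and Pisztora on Gilbert graphs.

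\medskip
Section~\ref{sec-Results} describes the model and states the theorems, and Section~\ref{sec-Ex} defines the conditions on the environment. Section~\ref{sec-Methods} compares our arguments with earlier ones. The proofs are in Section~\ref{sec-Proofs}.

\section{Setting and main results}\label{sec-Results}
Write $Q_n(x)=x+[-n/2,n/2]^d$ and $Q_n=Q_n(o)$, where $o$ is the origin. Let $\Lambda$ be a stationary random measure on $\R^d$ with $\E[\Lambda(Q_1)]=1$, and let $P_o\ge0$ be a random variable with law $\mu$ and essential supremum $P_{\sup}$. Given the environment, let $\X^\la=\{(X_i,P_i)\}_{i\in I}$ be a PPP on $\R^d\times[0,\infty)$ with intensity measure $\la\Lambda\otimes\mu$, where $\la>0$. We call $P_i$ the \emph{power} of $X_i$. The \emph{SINR graph} $\Gg$ has vertex set $X^\la=\{X_i\}_{i\in I}$, and $X_i\ne X_j$ are adjacent if
\begin{equation}\label{SINR}
P_i\,\ell(|X_i-X_j|)>\tau\Big(N_o+\gamma\sum_{k\in I\setminus\{i,j\}}P_k\,\ell(|X_k-X_j|)\Big)
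\end{equation}
and the same holds with $i$ and $j$ exchanged. The parameters are the threshold $\tau>0$, the noise $N_o\ge0$, the interference-cancellation factor $\gamma\ge0$ and the measurable path-loss function $\ell\colon[0,\infty)\to[0,\infty)$. The sum in~\eqref{SINR} is the \emph{interference} at $X_j$. A graph \emph{percolates} if one of its \emph{clusters}, i.e., connected components, is unbounded. With $\sup\varnothing=0$, put
\begin{align*}
\gamma(\la)&=\sup\{\gamma>0\colon \P(\Gg\text{ percolates})>0\},\\
\lacc&=\inf\{\la>0\colon\gamma(\la')>0\text{ for all }\la'>\la\}.
\end{align*}

A function $\ell\not\equiv0$ is \emph{well-behaved} if it is continuous, constant on some interval $[0,d_o]$ with $d_o\ge0$, strictly decreasing on $[d_o,\infty)\cap\supp(\ell)$, and $\int_{\R^d}\ell(|x|)\,\dd x<\infty$. Such a function is non-increasing, and it is positive on $[0,\rho)$, where
\[ \rho=\sup\supp(\ell)\in(0,\infty]. \]
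The conditions on $\Lambda$ in the main theorem are defined in Section~\ref{sec-Ex}.

\begin{thm}\label{thm-main}
Suppose that $d\ge2$, $N_o,\tau>0$ and $P_{\sup}=\infty$, that $\Lambda$ is stabilizing and that $\ell$ is well-behaved. Each of the following conditions implies $\lacc<\infty$.
\begin{enumerate}
\item\label{c1} $\rho=\infty$, $\Lambda$ is rapidly stabilizing, and $\E[\Lambda(Q_1)^s]+\E[P_o^s]<\infty$ for some $s>2$.
\item\label{c2} $\rho<\infty$ and $\Lambda$ is asymptotically essentially connected.
\item\label{c3} $c<\rho<\infty$, for a certain finite constant $c$ that depends only on $\Lambda$.
\end{enumerate}
\end{thm}

In \cite[Theorem~2.1]{JT22}, Condition~\eqref{c1} asks for $b$-dependence of $\Lambda$, which implies rapid stabilization, and for exponential moments of $\Lambda(Q_1)$ and $P_o$. Conditions~\eqref{c2} and~\eqref{c3} there include $\E[P_o]<\infty$, and $c$ may also depend on $\tau$ and $N_o$. That result is therefore a special case of Theorem~\ref{thm-main}.

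\medskip
The next statement is \cite[Theorem~2.2]{JT22}, except that $X^\la$ only has to be simple instead of nonequidistant.

\begin{thm}\label{thm-degree}
Suppose that $d\ge1$, $N_o\ge0$ and $\tau,\la>0$, and that $X^\la$ is simple. If $\gamma\ge1/(2\tau)$, then almost surely $\Gg$ does not percolate. In particular, $\gamma(\la)\le1/(2\tau)$.
\end{thm}

The \emph{Gilbert graph} $g_r(V)$ of a locally finite set $V\subset\R^d$ joins points at distance less than $r$. Let $\lc(r)=r^{-d}\lc(1)$ be its critical intensity when $V$ is a homogeneous PPP. The last statement is \cite[Theorem~2.3]{JT22}; the case $d=2$ is due to~\cite{DF06}.

\begin{thm}\label{thm-Poisson}
Suppose that $d\ge2$ and $N_o,\tau>0$, that $\Lambda$ is the Lebesgue measure, that all powers equal $p>0$, and that $\ell$ is well-behaved with $p\ell(0)>\tau N_o$. Then $\lacc=\lc(\rG)$, where $\rG=\ell^{-1}(\tau N_o/p)$.
\end{thm}

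\section{Stabilization, asymptotic essential connectedness and examples}\label{sec-Ex}
Stabilization and asymptotic essential connectedness come from~\cite{HJC19}. For the latter we use the version of~\cite{T20,JT22}. We write $\Lambda_Q$ for the restriction of $\Lambda$ to $Q$.

\begin{defn}[Stabilization]\label{defn-stab}
Let $R=(R_x)_{x\in\R^d}$ be a random field such that $(\Lambda,R)$ is stationary, and put
\[ R(Q)=\sup_{x\in Q\cap\Q^d}R_x,\qquad \beta(n)=\P(R(Q_n)\ge n). \]
We call $\Lambda$ \emph{stabilizing} with radii $R$ if $\beta(n)\to0$ as $n\to\infty$ and the variables
\[ f(\Lambda_{Q_n(x)})\one\{R(Q_n(x))<n\},\qquad x\in\varphi, \]
are independent whenever $n\ge1$, $f\ge0$ is bounded and measurable, and the points of the finite set $\varphi\subset\R^d$ have mutual $|\cdot|_\infty$-distances larger than $3n$. We call $\Lambda$ \emph{rapidly stabilizing} if $R$ can be chosen so that $\beta(n)$ decays faster than every power of $n$.
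\end{defn}

In~\cite{JT22}, independence is demanded already when the Euclidean distances exceed $3n$, so every measure that is stabilizing there is stabilizing here. We regard $R$ as part of the environment, that is, $\X^\la$ is a PPP given $(\Lambda,R)$.

\begin{defn}[Asymptotic essential connectedness]\label{defn-aec}
Put $S_n=\supp(\Lambda_{Q_n})$. A stabilizing $\Lambda$ with radii $R$ is \emph{asymptotically essentially connected} if, for every $n\ge1$, the following holds on the event $\{R(Q_{2n})<n/2\}$. Some connected component of $S_n$ has diameter at least $n/3$, and all components of $S_n$ of diameter at least $n/9$ lie in a single component of $S_{2n}$.
\end{defn}

The measure $\Lambda$ is \emph{$b$-dependent} if its restrictions to any two sets at distance larger than $b$ are independent. It is then rapidly stabilizing with $R\equiv b$. Indeed, for $n\le b$ the variables in Definition~\ref{defn-stab} vanish, and for $n>b$ the boxes are more than $b$ apart and $\beta(n)=0$.

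An example that is not $b$-dependent is the edge-length measure of a planar Poisson--Voronoi tessellation. Here $R_x$ can be taken to be the distance from $x$ to the nearest nucleus, cf.~\cite[Section~3.1]{HJC19}. If $R(Q_n)\ge n$, then one of the four quarters of $Q_n$ contains no nucleus, so the stabilization is rapid. Moreover, $\Lambda(Q_1)$ has exponential moments~\cite{JT20}. Hence Condition~\eqref{c1} of Theorem~\ref{thm-main} admits this environment.

\section{Methods and discussion}\label{sec-Methods}
\subsection{Strategy of proof and discussion for Theorem~\ref{thm-main}}
As in earlier proofs, we look for an infinite path of boxes in which the points of large power are well connected and the interference is bounded. In~\cite{JT22}, connectivity under Condition~\eqref{c1} is obtained from a scaling limit towards a supercritical Poisson--Gilbert graph and from the domination theorem of~\cite{LSS97}. The interference is split into an inner and an outer part. The inner part uses~\cite{LSS97} again. The outer part uses the Laplace functional of the marked CPP and is finished by the estimates in the proof of \cite[Proposition~3.3]{T20}. The three resulting exponential bounds are then combined in a Peierls argument.

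We replace these steps as follows. For a random variable $Y\ge0$, let $\|Y\|$ be the expected supremum of the averages of its translates along planar lattice paths from the origin. The interference in a box is at most $J=\sum_y a_yW_y$, where $W_y$ is the total power in the box with index $y$ and the $a_y$ are summable constants. By stationarity all $W_y$ have the same norm, whence
\begin{equation}\label{key}
\|J\|\le\Big(\sum_y a_y\Big)\|W_o\|.
\end{equation}
This is the only place where the infinite range of $\ell$ has to be dealt with. What remains concerns local events and is covered by Lemma~\ref{lem-local}. No scaling limit is needed either. Under Conditions~\eqref{c1} and~\eqref{c3}, points of sufficiently large power reach across two adjacent boxes, so one such point per box suffices.

Several ingredients are borrowed. Greedy lattice paths were introduced in~\cite{CGGK93}. The square-root bound for rare sites and the decomposition of weights into level sets are due to Martin~\cite{M02} in the i.i.d.\ case. The weighted union bound by which we prove Lemma~\ref{lem-local} is a lattice version of an argument of Gouéré and Marchand \cite[Section~2.1]{GM08}. Bounding $\ell$ by its maximum over a box goes back to~\cite{DF06}, the restriction to points of large power is as in~\cite{JT22}, and the good boxes under Condition~\eqref{c2} are adapted from \cite[Section~5.2]{HJC19}. The new element is the use of~\eqref{key} in place of a joint large-deviation estimate. The exponent $2$ in Condition~\eqref{c1} is the dimension of the plane in which the paths run, and we do not claim that it is optimal.

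\subsection{Strategy of proof and discussion for Theorem~\ref{thm-degree}}
For $\gamma\ge1/(2\tau)$ all degrees are at most two~\cite{DBT05}. One-sided infinite paths are excluded by mass transport, and two-sided ones by cutting them. This scheme appears in~\cite{DHH12} and is used in~\cite{JT22} and in its extension~\cite{JT23} to deletion-tolerant processes~\cite{HS13}. The papers~\cite{JT22,JT23} order the points by signal strength and construct a particular deletion after which the cut cannot be repaired. We observe instead that, by induction, a vertex of an infinite cluster stays in one after \emph{every} finite deletion of other vertices. This makes the ordering, the tie-breaking and the case analysis unnecessary.

\subsection{Strategy of proof for Theorem~\ref{thm-Poisson}}
Here we keep the approach of~\cite{JT22}, including the appeal to~\cite{PP96} for the Gilbert graph. Only the interference control and the Peierls argument are replaced, by the lemmas used for Theorem~\ref{thm-main}.

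\section{Proofs}\label{sec-Proofs}
\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-Proof1}

\subsubsection{Averages along paths}
Fix a box size $n\in\N$ and regard $\Z^2$ as a coordinate plane of $\Z^d$. If $Y$ is a random variable or an event defined in terms of $(\Lambda,\X^\la)$ and $z\in\Z^d$, then $Y_z$ denotes the same object with the origin moved to $nz$. A \emph{$*$-path} is a sequence of distinct sites of $\Z^2$ in which consecutive sites have $|\cdot|_\infty$-distance one. For $Y\ge0$ put
\[ Y^*=\sup_\pi\frac1{|\pi|}\sum_{z\in\pi}Y_z,\qquad \|Y\|=\E[Y^*], \]
where $\pi$ ranges over the finite $*$-paths starting at $o$, and $|\pi|$ is the number of sites of $\pi$. The functional $\|\cdot\|$ is monotone, positively homogeneous and countably subadditive. By stationarity, $\|Y_y\|=\|Y\|$ for all $y\in\Z^d$. For an event $A$ we write $\|A\|=\|\one_A\|$.

\begin{lem}\label{lem-dual}
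If $\|A\|<1/2$, then with positive probability $\Z^2$ contains an infinite self-avoiding nearest-neighbor path of sites $z$ at which $A_z$ fails.
\end{lem}
\begin{proof}
Suppose that there is no such path. By planar duality \cite[Chapter~2]{K82}, either $A_o$ occurs, or $o$ is surrounded by a self-avoiding $*$-circuit of sites $z$ at which $A_z$ occurs. In the second case, let $(j,0)$ be the first site of the circuit on the positive horizontal axis. The circuit also meets the negative axis, so it has more than $j$ sites. Walk from $o$ to $(j,0)$ along the axis and then through the circuit. On this $*$-path, $A_z$ occurs at more than half of the sites. Thus $\one_A^*\ge1/2$ in both cases, and this has probability at most $2\|A\|<1$.
\end{proof}

\begin{lem}\label{lem-local}
There is a universal constant $C$ with the following property. If $\Lambda$ is stabilizing, $k\in\N$, and the event $A$ is determined by the restrictions of $\Lambda$ and $\X^\la$ to $Q_{kn}$, then
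\[ \|A\|\le Ck^2\sqrt{\P(A)+\beta(kn)}. \]
\end{lem}
\begin{proof}
Call $z\in\Z^2$ \emph{flagged} if $A_z$ occurs or $R(Q_{kn}(nz))\ge kn$. This has probability at most $q=\P(A)+\beta(kn)$. Within each of the $16k^2$ cosets of $4k\Z^2$, sites are flagged independently. Indeed, their boxes are disjoint, so this is true given $(\Lambda,R)$. The conditional probabilities of not being flagged have the form $f(\Lambda_{Q_{kn}(nz)})\one\{R(Q_{kn}(nz))<kn\}$, so they are themselves independent by Definition~\ref{defn-stab}. (One $f$ serves all $z$ in the coset, since a non-zero restriction identifies its box and the value at the zero measure does not depend on $z$.)

Let $0<u<1$ and $\theta=u/(16k^2)$. If $\one_A^*>u$, then some $\pi$ contains $j>\theta|\pi|$ flagged sites $z_1,\dots,z_j$ of one coset. Listing them in their order along $\pi$ and putting $z_0=o$, we have
\[ \theta\sum_{i=1}^j|z_i-z_{i-1}|_\infty\le\theta|\pi|<j. \]
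A union bound over all sequences of distinct sites in one coset for which the left-hand side is less than $j$ gives
\[ \P(\one_A^*>u)\le\sum_{j\ge1}\ \sum_{z_1,\dots,z_j\in\Z^2}q^j\exp\Big(j-\theta\sum_{i=1}^j|z_i-z_{i-1}|_\infty\Big)=\sum_{j\ge1}x^j, \]
where
\[ x=\e q\sum_{z\in\Z^2}\e^{-\theta|z|_\infty}=\e q\Big(1+\frac{2}{\sinh^2(\theta/2)}\Big)\le\frac{9\e q}{\theta^2}. \]
Hence $\P(\one_A^*>u)\le2x$, trivially so if $x\ge1/2$. With $a=16k^2\sqrt{18\e q}$ we have $2x\le a^2/u^2$, and since $\one_A^*\le1$,
\[ \|A\|\le\int_0^1\min\{1,a^2/u^2\}\,\dd u\le2a. \qedhere \]
\end{proof}

\subsubsection{Interference control}
Let $\ell$ be well-behaved and define
\[ W=\sum_{i\colon X_i\in Q_n}P_i,\qquad a_y=\ell\big(\dist(Q_{6n},Q_n(ny))\big),\qquad J=\sum_{y\in\Z^d}a_yW_y. \]
Since $\ell$ is non-increasing, the interference at any vertex in $Q_{6n}(nz)$ is at most $J_z$. Moreover, $a_y\le\ell((|x|-4n\sqrt d)_+)$ for all $x\in Q_n(ny)$, and integrating over $x$ shows that $\sum_ya_y<\infty$.

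\begin{lem}\label{lem-interference}
Let $\Lambda$ be rapidly stabilizing and $\E[\Lambda(Q_1)^s]+\E[P_o^s]<\infty$ for some $s>2$. Then, for all $\la$ and $n$, we have $\|\{J\ge M\}\|\to0$ as $M\to\infty$.
\end{lem}
\begin{proof}
By the properties of $\|\cdot\|$,
\[ M\,\|\{J\ge M\}\|\le\|J\|\le\sum_ya_y\|W_y\|=\|W\|\sum_ya_y, \]
so it suffices to show that $\|W\|<\infty$. We may assume $s\le3$. A Poisson variable of mean $m$ has third moment at most $(1+m)^3$, and hence $s$-th moment at most $(1+m)^s$. Minkowski's inequality, applied given the number of points in $Q_n$, therefore yields
\[ \E[W^s]\le\E[P_o^s]\,\E[(1+\la\Lambda(Q_n))^s]<\infty. \]
Thus $\P(W>t)=O(t^{-s})$. Fix $0<\delta<(s-2)/4$ and apply Lemma~\ref{lem-local} to $\{W>t\}$ with $k=\lceil t^\delta\rceil$. Rapid stabilization gives $\beta(kn)=O(t^{-s})$, so that $\|\{W>t\}\|=O(t^{2\delta-s/2})$. Since $2\delta-s/2<-1$ and $W\le1+\sum_{t=1}^\infty\one\{W>t\}$, we obtain $\|W\|<\infty$.
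\end{proof}

\subsubsection{Percolation under Conditions~\eqref{c1}--\eqref{c3}}
We treat the three conditions together.

\begin{step}\emph{Choice of the box size and the connection radius.}\end{step}
We first check that $v_n=\P(\Lambda(Q_n)=0)$ tends to zero. Its limit is $v=\P(\Lambda=0)$, and $v<1$ because $\E[\Lambda(Q_1)]=1$. The events $\{\Lambda(Q_n(x))=0,\ R(Q_n(x))<n\}$ for $x=o$ and $x=(4n,0,\dots,0)$ are independent, so $v-2\beta(n)\le v_n^2$. Hence $v\le v^2$, that is, $v=0$. Also, $\P(R(Q_{6n})\ge n/2)\le12^d\beta(n/2)\to0$.

Put $k=12d$ and define $\eps>0$ by $Ck^2\sqrt{2\eps}=1/5$. Choose $n_0\in\N$, depending only on the environment, such that for all integers $n\ge n_0$,
\begin{equation}\label{small}
\beta(kn)<\eps,\qquad\P(\Lambda(Q_n)=0)<\eps,\qquad\P(R(Q_{6n})\ge n/2)<\eps.
\end{equation}
For such $n$, Lemma~\ref{lem-local} shows that
\begin{equation}\label{fifth}
\|A\|\le1/5\quad\text{if $A$ is determined in $Q_{kn}$ and $\P(A)\le\eps$.}
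\end{equation}
Set $c=2dn_0$ and choose $n\in\N$ and $r>0$ as follows.
\begin{itemize}
\item Under Condition~\eqref{c1}, let $n=n_0$ and $r=2dn$.
\item Under Condition~\eqref{c2}, let $n\ge\max\{n_0,\rho\}$ and $r=\rho/2$.
\item Under Condition~\eqref{c3}, let $n$ be maximal with $2dn<\rho$, and $r=2dn$.
\end{itemize}
In each case $n\ge n_0$ and $\ell(r)>0$, and if $\rho<\infty$, then $\rho\le4dn$. Call $X_i$ \emph{strong} if $P_i\ell(r)\ge2\tau N_o$. Since $P_{\sup}=\infty$, given the environment the strong points form a PPP with intensity measure $\la\kappa\Lambda$, where $\kappa>0$ does not depend on $\la$.

\begin{step}\emph{Good sites.}\end{step}
We define an event $G$, determined in $Q_{6n}$, and call $z$ \emph{good} if $G_z$ occurs. It will have two properties.
\begin{itemize}
\item[(G1)] $\P(G^{\rm c})\le\eps$ for all sufficiently large $\la$.
\item[(G2)] If $\Gamma$ is an infinite self-avoiding nearest-neighbor path of good sites, then the Gilbert graph of radius $r$ on the strong points in $\bigcup_{z\in\Gamma}Q_{6n}(nz)$ percolates.
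\end{itemize}
(If several strong points share a location, we use only one of them as a vertex.)

Under Conditions~\eqref{c1} and~\eqref{c3}, let $G$ be the event that $Q_n$ contains a strong point. As $\la\to\infty$, $\P(G^{\rm c})=\E[\e^{-\la\kappa\Lambda(Q_n)}]$ tends to $\P(\Lambda(Q_n)=0)<\eps$, which gives (G1). Two points in adjacent boxes are at distance at most $n\sqrt{d+3}<r$, which gives (G2).

Under Condition~\eqref{c2}, let $G$ be the event that
\begin{itemize}
\item[(a)] $S_n$ has a component of diameter at least $n/3$,
\item[(b)] all components of $S_{3n}$ of diameter at least $n/3$ lie in one component $K$ of $S_{6n}$, and
\item[(c)] the open balls of radius $r/2$ around the strong points in $Q_{6n}$ cover $S_{6n}$.
\end{itemize}
By Definition~\ref{defn-aec} at the scales $n$ and $3n$, (a) and (b) hold if $R(Q_{6n})<n/2$. Given the environment, cover the compact set $S_{6n}$ by finitely many open balls of radius $r/4$ centered in $S_{6n}$. Each has positive $\Lambda_{Q_{6n}}$-measure. So with conditional probability tending to one as $\la\to\infty$, each contains a strong point of $Q_{6n}$, and then (c) holds. Dominated convergence and~\eqref{small} give (G1).

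If $z$ and $z'$ are good nearest neighbors, then $Q_n(nz)\subset Q_{3n}(nz)\cap Q_{3n}(nz')$, so both $K_z$ and $K_{z'}$ contain the component provided by (a) at $z$. Thus $\bigcup_{z\in\Gamma}K_z$ is connected and unbounded. The balls from (c) cover this set, so those that meet it have a connected unbounded union. This gives (G2).

\begin{step}\emph{Percolation in the SINR graph.}\end{step}
Fix any $\la$ for which $\P(G^{\rm c})\le\eps$. Then $\|G^{\rm c}\|\le1/5$ by~\eqref{fifth}. Further, $\|\{J\ge M\}\|\le1/5$ for some large $M$. Under Condition~\eqref{c1} this is Lemma~\ref{lem-interference}. Under Conditions~\eqref{c2} and~\eqref{c3} it follows from~\eqref{fifth}, because $J$ is then an almost surely finite variable determined in $Q_{8n+2\rho}\subset Q_{kn}$.

Hence $\|G^{\rm c}\cup\{J\ge M\}\|\le2/5$. By Lemma~\ref{lem-dual}, with positive probability there is an infinite self-avoiding nearest-neighbor path $\Gamma$ of good sites $z$ with $J_z<M$. Take $\gamma=N_o/M$. For strong points $X_i\ne X_j$ in $\bigcup_{z\in\Gamma}Q_{6n}(nz)$ at distance less than $r$, the left-hand side of~\eqref{SINR} is at least $2\tau N_o$ and the right-hand side is less than $2\tau N_o$, in both directions. So the percolating graph in (G2) is a subgraph of $\Gg$, and $\gamma(\la)>0$. By (G1) this applies to all sufficiently large $\la$, and therefore $\lacc<\infty$.\qed

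\subsection{Proof of Theorem~\ref{thm-degree}}
For vertices $x$ and $y=X_i$, let $\sigma_x(y)=P_i\ell(|x-y|)$. Since $\tau\gamma\ge1/2$, in any configuration every neighbor $y$ of $x$ satisfies
\begin{equation}\label{half}
\sigma_x(y)>\frac12\sum_{w\ne x,y}\sigma_x(w).
\end{equation}
The weakest of three neighbors would violate~\eqref{half}, so degrees are at most two. Each infinite cluster is thus a one-sided infinite path, which we call a \emph{ray}, or a two-sided one, which we call a \emph{line}.

Almost surely no cluster is a ray. To see this, for $y,z\in\Z^d$ let $m(y,z)$ be the expected number of vertices in $y+[0,1)^d$ whose cluster is a ray with endpoint in $z+[0,1)^d$. By stationarity, $\sum_ym(y,o)=\sum_ym(o,-y)\le\la$. If rays occurred with positive probability, the first sum would be infinite.

Let $B$ be the set of configurations whose SINR graph has a ray as a cluster. The multivariate Mecke equation \cite[Chapter~4]{LP17}, applied given $\Lambda$, yields for $j,n\in\N$
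\[ \E\Big[\sum_{F}\one\{\X^\la\setminus F\in B\}\Big]=\E\Big[\frac{(\la\Lambda(Q_n))^j}{j!}\,\P(\X^\la\in B\mid\Lambda)\Big]=0, \]
where $F$ ranges over the sets of $j$ points of $\X^\la$ located in $Q_n$. So almost surely no deletion of finitely many points produces a ray. Fix such a configuration and suppose that a vertex $x$ lies on a line.

Delete any vertex other than $x$. Interferences do not increase, so the edges between the remaining vertices persist, and one of the two halves of the line starting at $x$ is intact. The new cluster of $x$ is therefore infinite, and hence again a line. By induction, $x$ lies on a line after the deletion of any finite set of other vertices.

Now let $y$ be a neighbor of $x$ in the original graph. By~\eqref{half}, only finitely many $w\ne x,y$ have $\sigma_x(w)>\sigma_x(y)/2$. Delete them. By~\eqref{half} for the new configuration, $x$ then has no neighbor other than $y$, so it does not lie on a line. This is a contradiction.\qed

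\subsection{Proof of Theorem~\ref{thm-Poisson}}
We use the following consequence of the results of Penrose and Pisztora~\cite{PP96}, see also \cite[Chapter~10]{P03}. \emph{Let $d\ge2$ and let $X^\la$ be a homogeneous PPP of intensity $\la>\lc(r)$. With probability tending to one as $m\to\infty$, the graph $g_r(X^\la\cap Q_m)$ has exactly one cluster of diameter at least $m/9$, and this cluster has diameter at least $m/3$.}

Since $\Gg$ is a subgraph of $g_{\rG}(X^\la)$, we have $\lacc\ge\lc(\rG)$. Conversely, let $\la>\lc(\rG)$ and choose $r<\rG$ with $\la>\lc(r)$. Then $p\ell(r)>\tau N_o$. Let $G$ be the event that the property above holds for both $m=n$ and $m=3n$. By Lemma~\ref{lem-local} with $k=3$ and $R\equiv0$, we can fix $n$ with $\|G^{\rm c}\|\le1/5$. By Lemma~\ref{lem-interference}, we can then fix $M$ with $\|\{J\ge M\}\|\le1/5$. Lemma~\ref{lem-dual} provides, with positive probability, an infinite nearest-neighbor path $\Gamma$ on which $G_z$ occurs and $J_z<M$.

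For consecutive sites $z,z'$ of $\Gamma$, the large clusters in $Q_n(nz)$ and $Q_n(nz')$ have diameter at least $n/3$, so both belong to the large cluster in $Q_{3n}(nz)$. Hence the Gilbert graph of radius $r$ on the points in $\bigcup_{z\in\Gamma}Q_{3n}(nz)$ percolates. For $\gamma=(p\ell(r)-\tau N_o)/(\tau M)>0$, all its edges satisfy~\eqref{SINR} in both directions. Thus $\gamma(\la)>0$ for every $\la>\lc(\rG)$.\qed

\end{document}
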